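\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\MIP}{\mathrm{MIP}}
\newcommand{\AMIP}{\mathrm{AMIP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\hat n}

\title{Worst-case data dropping is nearly additive\\ in high-dimensional and hierarchical Bayesian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a Bayesian conclusion be overturned by dropping a small fraction $\alpha$ of the data? An exact answer requires a search over exponentially many subsets. The usual shortcut adds up first-order influences, and it has proved unreliable in complex models. We show that a different sum is accurate. We consider strongly log-concave regression posteriors with sub-Gaussian covariates, allowing the number of parameters to be proportional to the sample size and allowing random effects on clusters of bounded size. Simultaneously for every subset, the change in the posterior mean of a coefficient equals the sum of the exact changes caused by each cluster separately, up to an error of order $(\alpha\log(e/\alpha))^{3/2}$. The constant does not depend on the sample size or the dimension, and the exponent $3/2$ is optimal. So sorting, or a knapsack recursion, solves the worst-case problem with a relative error that vanishes with $\alpha$. The guarantee extends to credible intervals, quantiles, and posterior modes. In contrast, either high dimension or hierarchy alone makes the first-order approximation wrong by a constant factor, even with unlimited MCMC draws.
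\end{abstract}

\section{Introduction}

Suppose an analyst studies a trial with a Bayesian regression that has many control variables and a random effect for each household. The posterior mean of the treatment effect is positive. Before acting on this finding, the analyst asks whether dropping $1\%$ of the observations could make it negative. The largest change that such a removal can produce is the Maximum Influence Perturbation of \citet{BGM}.

Refitting on every subset is impossible. \citet{NGMB} therefore linearize the posterior mean in the data weights, estimate the slopes from one run of Markov chain Monte Carlo (MCMC), and sort them. They analyze the linearization error in two conjugate normal models. In their experiments, the method does well on a simple regression and less well on hierarchical models. They leave two questions open. First, is the answer close to the true worst case? They cannot check, because the true worst case is not available. Second, is the trouble in complex models due to the number of parameters, to the hierarchy, or to MCMC?

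These questions are delicate when the dimension is proportional to the sample size $N$. Dropping $\alpha N$ points then moves the parameter vector by about $\sqrt\alpha$, whereas a single coefficient moves by only about $\alpha$. The natural Euclidean error bounds are of order $\alpha$, as large as the effect we want to predict. Moreover, the dropped set is chosen after seeing the data, so it can exploit every chance interaction between observations.

\paragraph{Our contributions.}
We answer the first question, and separate the roles of dimension and hierarchy in the second, for the class of models in Section~\ref{sec:background}.
Section~\ref{sec:methods} describes an additive approximation built from exact one-cluster effects.
Our main result, Theorem~\ref{thm:main}, bounds its error by $C(\alpha\log(e/\alpha))^{3/2}$, uniformly over all subsets. The result holds for every fixed coefficient or contrast, and the model may be misspecified.
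Corollary~\ref{cor:mip} deduces that the approximation finds a nearly worst subset for means, credible endpoints, and quantiles.
In Section~\ref{sec:sharp}, we show that the exponent $3/2$ cannot be improved. We also show that dimension and hierarchy each defeat the first-order method. The calculation for dimension disproves a conjecture of \citet{AFN} whenever the dimension is proportional to $N$.

\subsection{Related work}

Three lines of work are close to ours. In this section, $V$ is the dimension and $k$ is the number of points dropped.

The first line develops algorithms for worst-case dropping. Adding exact leave-one-out effects is not our idea. It is the Additive One-Exact method of \citet{Huang}, it is studied by \citet{Hu}, and it is close to the rescaled influence functions of \citet{RHrescaled}. The first two papers construct datasets on which it fails. \citet{WAN} give conditions under which a fast method reproduces the greedy solution, which need not be optimal. Certified bounds on the optimum have been developed for least squares \citep{MR,FH,RHaudit}. \citet{AFN} bound the size of the optimum for least squares with a random design.

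The second line bounds the error of approximations to refitting \citep{Swiss,Koh}. The closest result is due to \citet{RH}. For logistic regression with Gaussian covariates and $k,V\ll\sqrt N$, they bound the Euclidean error of rescaled influence functions by $\tilde O((k^2+kV)/N^2)$, uniformly over subsets. In that range their bound is finer than ours. We allow both $k$ and $V$ to be proportional to $N$, we treat posteriors as well as optimizers, and we gain a further factor of about $\sqrt\alpha$ for a single coefficient. With $V\asymp N$, \citet{Zou} analyze Newton iterations for $k=o(N^{1/3})$. \citet{Cui} finds the limiting distribution of single-point influences and names subset influence as an open problem. \citet{GB} show that linearization in the weights can fail for posteriors with many local parameters. We know of no earlier uniform guarantee for a non-quadratic model with $k$ and $V$ both proportional to $N$.

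The third line supplies our tools. Leave-one-out analysis in proportional dimension is developed by \citet{EK} for optimizers and by \citet{SS} for posteriors. \citet{Ma} and \citet{Fan} apply it along gradient and Langevin trajectories. Expressing the response of a Gibbs measure through a linearized diffusion goes back to \citet{HS}. Our additions are a leave-$k$-out comparison that survives an adversarial choice of subset, and a proof that the nonlinear part of the response is itself additive.

\section{Background}\label{sec:background}

We first describe the models and then the data-dropping problem. Throughout, $\|\cdot\|$ is the Euclidean norm of a vector and the operator norm of a matrix or multilinear form.

\subsection{Bayesian data analysis}

The data consist of $N$ clusters, each with $d$ observations. Cluster $n$ has a covariate matrix $X_n\in\R^{d\times V}$ and a negative log likelihood $\ell_n(X_n\beta)$, where $\beta\in\R^V$. The responses are absorbed into the function $\ell_n$. Ordinary regression is the case $d=1$. If we drop the observations $a_n\subseteq\{1,\dots,d\}$ from the cluster, then $\ell_n=\ell_n^\emptyset$ is replaced by a function $\ell_n^{a_n}$.

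For instance, take a mixed model in which observation $j$ has covariates $x_{nj}$ and negative log likelihood $\rho_{nj}(x_{nj}^\top\beta+z_{nj}^\top b_n)$, with a standard normal random effect $b_n$. Known variance components are absorbed into $z_{nj}$. Integrating out $b_n$ gives
\begin{equation}\label{eq:glmm}
\ell_n^{a_n}(u)=-\log\int\exp\Big(-\sum_{j\notin a_n}\rho_{nj}(u_j+z_{nj}^\top b)-\tfrac12\|b\|^2\Big)\,db .
\end{equation}

The prior is proportional to $e^{-P(\beta)}$ and may be improper. One constant $K\ge1$ controls all of our assumptions.

\begin{assumption}\label{as:data}
We have $V\le KN$ and $d\le K$. The clusters $(X_n,(\ell_n^{a_n})_{a_n})$ are independent. For all unit vectors $b,w$ and all $a_n$, the variables $b^\top X_nw$ and $\|\nabla\ell_n^{a_n}(0)\|$ have sub-Gaussian norm at most $K$.
\end{assumption}

The covariates need not be centered, identically distributed, or independent within a cluster. Intercepts and binary treatments are allowed. The responses may depend on the covariates in any way.

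\begin{assumption}\label{as:lik}
Each $\ell_n^{a_n}$ is convex and $C^4$. Its derivatives of orders two, three, and four have norm at most $K$ everywhere.
\end{assumption}

\begin{assumption}\label{as:prior}
The function $P$ is nonrandom and $C^4$, with $\|\nabla^3P\|,\|\nabla^4P\|\le KN$ everywhere. There is a point $\beta_0$ with $\|\beta_0\|\le K$ and $\|\nabla P(\beta_0)\|\le KN$.
\end{assumption}

\subsection{Sensitivity to small-data removal}

A \emph{pattern} $a=(a_1,\dots,a_N)$ lists the dropped observations, and $|a|=\sum_n|a_n|$ counts them. Its posterior is
\[
\pi_a(\beta)\propto\exp\Big(-P(\beta)-\sum_n\ell_n^{a_n}(X_n\beta)\Big).
\]
Let $m(a)$ be the mean of $\pi_a$, and write $\emptyset$ for the pattern that drops nothing. We fix a budget $1\le k\le N$ and set
\[
\alpha=k/N,\qquad \lambda=\log(e/\alpha),\qquad \eta=\sqrt{\alpha\lambda}\le1 .
\]

We need the problem to stay well posed after a removal. Let $\cE$ be the event that
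\[
U^I(\beta):=P(\beta)+\sum_{n\notin I}\ell_n(X_n\beta)\quad\text{is $(N/K)$-strongly convex for all $I$ with $|I|\le k$.}
\]
Section~\ref{sec:models} gives models in which this causes no loss.

Fix a nonrandom unit vector $v$. A quantity of interest $\phi(a)$ is a summary of the law of $v^\top\beta$ under $\pi_a$. Following \citet{NGMB}, we consider $c_1\cdot\text{mean}+c_2\cdot\text{standard deviation}$, for constants $c_1,c_2$. We also consider a quantile at a fixed level in $(0,1)$, in which case we set $c_1=1$. The Maximum Influence Perturbation is
\[
\MIP=\max_{|a|\le k}\big(\phi(a)-\phi(\emptyset)\big).
\]
We write $\AMIP$ for its first-order approximation in the observation weights, computed without Monte Carlo error.

\section{Methods}\label{sec:methods}

Let $\delta_n(a_n)$ be the exact change in the posterior mean of $\beta$ when we drop $a_n$ from cluster $n$ and nothing else. We give this choice the score $s_n(a_n)=c_1v^\top\delta_n(a_n)$ and solve
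\begin{equation}\label{eq:knap}
\widehat{\MIP}=\max_{|a|\le k}\sum_{n=1}^Ns_n(a_n).
\end{equation}
Let $\hat a$ be a maximizer. For $d=1$, we sort the scores and keep the largest positive ones, at most $k$ in all. For $d>1$, let $F_n(j)$ be the best total from the first $n$ clusters with budget $j$. The recursion $F_n(j)=\max_{|a_n|\le j}\{F_{n-1}(j-|a_n|)+s_n(a_n)\}$ solves \eqref{eq:knap} in $O(2^dNk)$ operations.

The scores are functionals of the full-data posterior. Let $L$ be the total log likelihood of the observations in $a_n$, given $\beta$ and the random effects. Bayes' rule gives
\[
\delta_n(a_n)=\Cov(\beta,e^{-L})\big/\,\E\, e^{-L},
\]
with both moments taken under the full-data posterior. The first-order method uses $\Cov(\beta,-L)$ in its place. So the scores can be estimated from existing draws by case-deletion importance sampling \citep{Vehtari}, with a refit for any cluster whose weights are unstable \citep{Peruggia}. Our theory concerns the exact scores. An error in the scores changes \eqref{eq:knap} by at most the sum of the $k$ largest per-cluster errors.

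\section{Theory}\label{sec:theory}

We state the main bound, list models to which it applies, and then show that it is nearly sharp. All proofs are in the appendix.

\subsection{Accuracy of the additive approximation}

The error of additivity is
\[
e(a)=m(a)-m(\emptyset)-\sum_n\delta_n(a_n).
\]
Let $\nu_a$ be the law of $v^\top(\beta-m(a))$ under $\pi_a$, and let $\cW_2$ be the quadratic Wasserstein distance. We write $Y\lesssim x$ if for every $p\ge1$,
\[
\big(\E[1_\cE|Y|^p]\big)^{1/p}\le C_p\,x,
\]
where $C_p$ depends only on $p$ and $K$. The expectation is over the data and any auxiliary randomness.

\begin{theorem}\label{thm:main}
Take Assumptions~\ref{as:data}--\ref{as:prior}. With each maximum over all patterns with $|a|\le k$,
\begin{align}
\max|v^\top e(a)|&\lesssim\eta^3=\big(\alpha\log(e/\alpha)\big)^{3/2},\label{eq:main}\\
\max\|e(a)\|&\lesssim\eta^2,\label{eq:vec}\\
\max|v^\top(m(a)-m(\emptyset))|&\lesssim\eta^2,\label{eq:size}\\
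\max\cW_2(\nu_a,\nu_\emptyset)&\lesssim\eta/\sqrt N.\label{eq:shape}
\end{align}
The bounds \eqref{eq:main}--\eqref{eq:size} also hold with posterior modes in place of means.
\end{theorem}

The main claim is \eqref{eq:main}. It does not follow from \eqref{eq:vec}, which is of the same order as the effect \eqref{eq:size} itself. To read \eqref{eq:shape}, note that the posterior standard deviation is typically of order $N^{-1/2}$. So dropping data translates the marginal posterior, possibly by many standard deviations, and hardly changes its shape.

\begin{corollary}\label{cor:mip}
Under the same assumptions, both $|\MIP-\widehat{\MIP}|$ and $\MIP-(\phi(\hat a)-\phi(\emptyset))$ are
\[
\lesssim\begin{cases}|c_1|\eta^3+|c_2|\eta/\sqrt N&\text{for a mean and standard deviation},\\ \eta^3+\eta^{2/3}/\sqrt N&\text{for a quantile.}\end{cases}
\]
For a quantile, the constants also depend on its level.
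\end{corollary}

To turn this into a relative error, let $\sigma=\sum_n\max_{a_n}s_n(a_n)$. This quantity is observable, and it is of order one when a fixed fraction of the scores have their natural size $1/N$. Using the best $\lfloor k/d\rfloor$ clusters shows that $\widehat{\MIP}\ge\lfloor k/d\rfloor\sigma/N$. Suppose that $\Pr(\cE)\to1$, that $\sigma$ is bounded away from zero in probability, and that $d\le k=o(N)$. Then for the posterior mean,
\[
\widehat{\MIP}/\MIP\to1\quad\text{and}\quad(\phi(\hat a)-\phi(\emptyset))/\MIP\to1\quad\text{in probability.}
\]
The same holds for credible endpoints if $k\gg\log N$, and for quantiles if $k\gg N^{1/4}\sqrt{\log N}$.

\subsection{Models covered}\label{sec:models}

Suppose that the prior is Gaussian, with mean of norm at most $K$ and covariance at most $(K/N)\mathrm{Id}$. Then Assumption~\ref{as:prior} holds and $\cE$ always occurs. When $V\asymp N$, this is the scaling that keeps the linear predictor of order one under the prior. It permits $V>N$. The next result covers random effects and a flat prior.

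\begin{proposition}\label{prop:models}
(a) Suppose that each $\rho_{nj}$ is convex and $C^4$, with derivatives of orders two to four bounded by $K$, and that $\rho_{nj}'(0)$ has sub-Gaussian norm at most $K$. Suppose that $d$, $\|z_{nj}\|$, and the dimension of $b_n$ are at most $K$. Then the functions \eqref{eq:glmm} satisfy the conditions on $\ell_n^{a_n}$ in Assumptions~\ref{as:data} and~\ref{as:lik}, with a larger constant.

(b) Consider well-specified logistic regression with independent $x_n\sim N(0,\mathrm{Id})$, a true coefficient of norm at most $K$, and a flat prior. There is $c=c(K)>0$ such that, if $V,k\le cN$, then Theorem~\ref{thm:main} and Corollary~\ref{cor:mip} hold with $\cE$ replaced by an event of probability at least $1-2e^{-cN}$.
\end{proposition}

Part (a) includes linear, logistic, and pseudo-Huber likelihoods, with or without random effects. Part (b) includes the maximum likelihood estimator, which is the posterior mode.

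\subsection{Sharpness, and two failures of the first-order approximation}\label{sec:sharp}

We first isolate dimension. Let $Z,Z'$ be independent standard normals, and let $\Psi(\alpha)$ be the expectation of $ZZ'$ restricted to its upper $\alpha$ tail. Thus $\Psi(\alpha)=\E[ZZ'1\{ZZ'>t\}]$, where $\Pr(ZZ'>t)=\alpha$. Note that $\Psi(\alpha)\ge c\alpha$ for $\alpha\le1/4$.

\begin{proposition}\label{prop:dim}
Consider well-specified linear regression with independent $x_n\sim N(0,\mathrm{Id})$, standard normal noise, and a flat prior. Let $\phi$ be the posterior mean of $v^\top\beta$. Let $V/N\to\gamma\in(0,1)$, and let $k/N\to\alpha$ for a fixed $\alpha>0$ that is small enough given $\gamma$. Then $\Pr(\cE)\to1$ for some $K=K(\gamma)$, and the following hold.

(a) In probability, $\AMIP\to\Psi(\alpha)$ and $\widehat{\MIP}\to\Psi(\alpha)/(1-\gamma)$. Hence
\[
\MIP=\frac{\Psi(\alpha)}{1-\gamma}+Y+o_P(1),\qquad Y\lesssim\eta^3 .
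\]

(b) For some $c_\gamma>0$, we have $\liminf_N\E[1_\cE\max_{|a|\le k}|v^\top e(a)|]\ge c_\gamma\,\alpha^{3/2}/\lambda^3$.
\end{proposition}

By (b), the rate \eqref{eq:main} is optimal up to a power of $\log(e/\alpha)$. By (a), the first-order method misses a factor $1/(1-\gamma)$, however small $\alpha$ is. This leverage factor is familiar for single deletions \citep{EKP}. The new point is that it governs the true optimum over all subsets.

\citet[Section 3.2]{AFN} conjecture that in this model the worst change from removing exactly $k$ points converges to $\Psi(\alpha)/(1-\alpha)$, whatever $\gamma$ is. The set $\hat a$ has exactly $k$ points with probability tending to one, so (a) applies to their quantity too. Since $\eta^3=o(\Psi(\alpha))$, the conjecture is false for every $\gamma\in(0,1)$ and all small $\alpha$.

We next isolate hierarchy, using a single global parameter.

\begin{proposition}\label{prop:hier}
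Fit the model $y_{nj}=\beta t_n+b_n+\text{noise}$, $j=1,2$, with standard normal random effects and noise and a flat prior. Suppose that in the data $y_{n1}=y_{n2}=y_n$, where all $t_n,y_n$ are independent uniform signs. Let $\phi$ be the posterior mean, and let $k\to\infty$ and $\alpha\to0$. Up to factors $1+o_P(1)$, we have $\AMIP=\alpha/6$ and $\MIP=\widehat{\MIP}=\alpha/2$. The sum of the $k$ largest exact single-observation effects is $\alpha/4$.
\end{proposition}

So exact effects must be computed for subsets of a cluster. Theorem~\ref{thm:main} says that no larger interactions matter.

\section{Discussion}

In the models we study, the first-order method has two separate defects. High dimension makes the response to one observation's weight nonlinear. Hierarchy makes observations in the same cluster interact. Exact one-cluster scores remove both defects, and what remains is smaller than the effect by a factor of about $\sqrt\alpha$.

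Our results have limits. They are statements about random data with unspecified constants, and they do not certify a particular dataset. The examples of \citet{Huang} and \citet{Hu} show that some condition on the data is necessary. We do not cover heavy-tailed scores, unknown variance components, crossed random effects, or large clusters. In particular, the hierarchical analyses of \citet{NGMB} fall outside our assumptions. We have not analyzed Monte Carlo error, the third factor on their list, and we report no experiments. Unknown variance components, which destroy log-concavity, seem the most useful next step.

\appendix

\section{Proof of the main theorem}

We drive Langevin diffusions for all the posteriors with one Brownian motion and prove additivity path by path. Removing a set of clusters altogether gives a \emph{cavity} process, which is independent of those clusters. Relative to this process, their interactions are small with a failure probability that beats the number of subsets. This yields \eqref{eq:vec}. For \eqref{eq:main}, we must also handle the second-order response of the retained data. That response can be as large as the effect itself, and we show that it is additive too.

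\subsection{Conventions}

\paragraph{Scaling.}
Replace $\beta$ by $\sqrt{N/(2K)}\,\beta$ and $X_n$ by $\sqrt{2K/N}\,X_n$. On $\cE$, each $U^I$ is now $2$-strongly convex, and it stays so when we add any convex losses. We have $\|\nabla^3P\|\le C/\sqrt N$ and $\|\nabla^4P\|\le C/N$. We must prove \eqref{eq:main}--\eqref{eq:shape} with the right sides multiplied by $\sqrt N$. Note that $\sqrt N\eta^2=k\lambda/\sqrt N$.

Let $X$ be the matrix that stacks all the $X_n$. Let $X_I$ stack those with $n\in I$, and let $X_{-I}$ be $X$ with those blocks set to zero. For $z\in\R^{Nd}$, let $|z_n|$ be the norm of block $n$, and put $\|z\|_4=(\sum_n|z_n|^4)^{1/4}$ and $\bar z_n=\min(1,|z_n|)$. The Frobenius and nuclear norms are $\|\cdot\|_F$ and $\|\cdot\|_*$.

All bounds $\lesssim$ are uniform in any time arguments. By H\"older's inequality we may multiply such bounds. By Minkowski's inequality we may integrate them over time against a weight of bounded mass. We write $O(x)$ for a term whose norm is $\lesssim x$.

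\paragraph{Selection.}
Fix a pattern $a$ with $|a|\le k$ that is an arbitrary measurable function of the data. It suffices to bound the errors at $a$, since $a$ may be a maximizer. Let $S$ be a set of exactly $k$ clusters, also a function of the data, that contains every $n$ with $a_n\ne\emptyset$. Let $\hn$ be a uniform element of $S$, drawn with fresh randomness. By Jensen's inequality,
\begin{equation}\label{eq:sum}
Y_{\hn}\lesssim x\quad\text{implies}\quad\sum_{n\in S}|Y_n|\lesssim kx\quad\text{and}\quad\Big(\sum_{n\in S}Y_n^2\Big)^{1/2}\lesssim\sqrt k\,x .
\end{equation}
We work with three pairs $(I,q)$:
\[
(S,\;k\lambda),\qquad(\{\hn\},\;\lambda),\qquad(\{n\},\;1)\ \text{ for a nonrandom }n .
\]
In each case $|I|\le q\le N$, and $\eps:=\sqrt{q/N}\le\eta$. For events $A_J$ indexed by nonrandom sets of size $|I|$,
\begin{equation}\label{eq:select}
\Pr(A_I)\le e^q\max_J\Pr(A_J).
\end{equation}
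Indeed, $\binom Nk\le e^{k\lambda}$, and $\hn$ takes any given value with conditional probability at most $1/k\le e^\lambda/N$. The same bound holds with $q=k\lambda$ for events indexed by the pair $(S,\hn)$.

\paragraph{A norm for spread-out vectors.}
Given $q$, define
\[
\|z\|_\star=\inf\{\|z'\|/\eps+N^{1/4}\|z''\|_4:\ z=z'+z''\}.
\]
Thus $\|z\|_\star\le\|z\|/\eps$. If $\|z\|_\star\lesssim\sqrt q$, then $z=z'+z''$ with
\begin{equation}\label{eq:split}
\|z'\|\lesssim q/\sqrt N,\qquad\|z''\|_4\lesssim\sqrt q\,N^{-1/4}.
\end{equation}
Since $\bar z_n^2\le\min(|z_n|,|z_n|^2)\le2|z_n'|+4|z_n''|^2$, it follows that
\begin{equation}\label{eq:spread}
\big\|\big(\min(|z_n|,|z_n|^2)\big)_n\big\|\lesssim q/\sqrt N,\qquad\|\bar z\|_4\lesssim\sqrt q\,N^{-1/4}.
\end{equation}

\subsection{Concentration}

We use the following consequence of \citet[Theorem 2.1]{HKZ}. If $\E e^{w^\top\zeta}\le e^{C\|w\|^2}$ for all $w$, then for any fixed matrix $B$ and any $x>0$,
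\begin{equation}\label{eq:hkz}
\Pr\big(\|B\zeta\|>C'(\|B\|_F+\sqrt x\,\|B\|)\big)\le e^{-x}.
\end{equation}
Let $\mathrm{Off}$ denote the map that sets the diagonal $d\times d$ blocks of a matrix to zero.

\begin{lemma}\label{lem:conc}
Let the set $I$ and the matrices $B,M$ be nonrandom, with $|I|\le q\le N$. For $u\ge1$, each of the following holds with probability at least $1-Ce^{-uq}$.
\begin{enumerate}
\item[(a)] $\|BX_I^\top\|\le C(\|B\|_F+\sqrt{uq}\,\|B\|)/\sqrt N$.
\item[(b)] If $B$ has $Nd$ rows, then $\|BX_I^\top b\|_\star\le C\sqrt u\,\|B\|\|b\|$ for all $b$.
\item[(c)] $\|\mathrm{Off}(X_IMX_I^\top)\|\le C(\sqrt{uq}\,\|M\|_F+uq\|M\|)/N$.
\item[(d)] $\|X_IMX_I^\top\|\le C(\|M\|_*+uq\|M\|)/N$.
\item[(e)] $\sum_{n\in I}\max_{a_n}\|\nabla\ell_n^{a_n}(0)\|^2\le Cuq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a unit vector $b$. By independence, $X_I^\top b=\mu+\zeta/\sqrt N$, where $\mu$ is the mean, $\|\mu\|\le C\eps$, and $\zeta$ satisfies the hypothesis of \eqref{eq:hkz}. The unit sphere has a $\frac12$-net with at most $5^{dq}$ points. Taking $x=Cuq$ and a union bound over the net gives (a).

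For (b), note that $\|B\mu\|_\star\le C\|B\|$. Apply \eqref{eq:hkz} to every set of $j$ rows of $B$, and take a union bound over these sets, over $j$, and over the net. With the required probability, for every $j$, the $j$ largest entries of $B\zeta$ in absolute value have Euclidean norm at most
\[
C\|B\|\sqrt{j\log(eNd/j)+uq}.
\]
Let $j_0$ be the largest $j\le Nd$ with $j\log(eNd/j)\le q$, or zero if there is none. The $j_0$ largest entries have norm at most $C\|B\|\sqrt{uq}$. For $j>j_0$, the $j$-th largest entry is at most $C\|B\|\sqrt{u\log(eNd/j)}$. These remaining entries therefore have $\ell_4$ norm at most $C\|B\|\sqrt u\,N^{1/4}$. Dividing by $\sqrt N$ gives (b) on the net, and hence for all $b$.

For (c), the matrix $\mathrm{Off}(X_IMX_I^\top)$ is four times the average, over $A\subseteq I$, of $X_AMX_{I\setminus A}^\top$ padded with zeros. Condition on $B=X_{I\setminus A}M^\top$, which has rank at most $dq$. Part (a) gives $\|BX_A^\top\|\le C\sqrt{uq/N}\,\|B\|$, and a second use of (a) bounds $\|B\|$. A union bound over the at most $2^q$ sets $A$ only changes the constant.

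For (d), use the singular value decomposition to write $M=B_1^\top B_2$ with $\|B_i\|_F^2=\|M\|_*$ and $\|B_i\|^2=\|M\|$, and apply (a) twice. Part (e) is the Chernoff bound for independent sub-exponential variables.
\end{proof}

By conditioning, the lemma applies to random matrices that are independent of the clusters in $I$. Combined with \eqref{eq:select}, it shows that for our random sets $I$ the ratio of each left side to its right side at $u=1$ is $\lesssim1$. The only requirement is that the matrix used when $I=J$ be independent of the clusters in $J$. Taking $I=\{1,\dots,N\}$ and $q=N$ also gives $\|X\|\lesssim1$ and $\sum_n\max_{a_n}\|\nabla\ell_n^{a_n}(0)\|^2\lesssim N$.

\subsection{Coupled diffusions and linear response}

Let $W$ be a two-sided Brownian motion, independent of the data and of $\hn$. Put $T=1$ for means and $T=0$ for modes. For a $2$-strongly convex $U$, the equation
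\[
dw=-\nabla U(w)\,ds+\sqrt{2T}\,dW
\]
has a stationary solution, the limit of solutions started in the remote past. At each time, it has density proportional to $e^{-U}$ if $T=1$ and equals the minimizer if $T=0$. Suppose that $w_1,w_2$ solve this equation with extra drifts $f_1,f_2$, and have moments bounded in time. Strong convexity gives $\|w_1-w_2\|(s)\le\int_{-\infty}^se^{-2(s-t)}\|f_1-f_2\|(t)\,dt$. So
\begin{equation}\label{eq:stab}
\|f_1-f_2\|\lesssim x\quad\text{implies}\quad\|w_1-w_2\|\lesssim x .
\end{equation}

We use three stationary processes, all driven by $W$:
\begin{itemize}
\item $\beta$, for the full data;
\item $\beta^I$, for the cavity potential $U^I$;
\item $\beta+\Delta^I$, for the pattern that drops $a_n$ for $n\in I$ and nothing else.
\end{itemize}
If $U^I$ is not $2$-strongly convex, we set all cavity objects to zero. Then, for nonrandom $I$, the cavity objects are independent of the clusters in $I$. We abbreviate the superscript $\{n\}$ to $n$. Conditionally on the data, $\Delta^S(0)$ has mean $m(a)-m(\emptyset)$ and $\Delta^n(0)$ has mean $\delta_n(a_n)$.

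The gradient of each potential at $\beta_0$ has norm $\lesssim\sqrt N$, so its minimizer has norm $\lesssim\sqrt N$. A draw from a $2$-strongly log-concave law lies within $O(\sqrt V)$ of the mode. Hence all three processes have norm $\lesssim\sqrt N$.

Let $D^I$ be block diagonal, with blocks $\nabla^2\ell_n(X_n\beta^I)$ for $n\notin I$ and zero for $n\in I$. Put $H^I=\nabla^2P(\beta^I)+X^\top D^IX\succeq2\,\mathrm{Id}$. For $s\ge t$, define $J^I(s,t)$ by
\[
\partial_sJ^I(s,t)=-(H^I(s)-\mathrm{Id})J^I(s,t),\qquad J^I(t,t)=\mathrm{Id}.
\]
Then $\|J^I(s,t)\|\le e^{-(s-t)}$. The equation $\dot y+H^Iy=f$ is solved by
\[
(G^If)(s)=\int_{-\infty}^se^{-(s-t)}J^I(s,t)f(t)\,dt .
\]
Symbols with no superscript refer to the full data.

\begin{lemma}\label{lem:lin}
Let $(I,q)$ be any of the three pairs.

(a) Let $f$ be any process with $\|f\|\lesssim\sqrt q$, and put $y=G^IX_I^\top f$. Then $\|y\|\lesssim\sqrt q$ and $\|X_{-I}y\|_\star\lesssim\sqrt q$. Moreover, $\beta^I-y$ solves the equation for $U^I$ with extra drift $-X_I^\top f+O(q/\sqrt N)$.

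(b) The forces $f^0=(\nabla\ell_n(X_n\beta))_{n\in I}$ and $f^a=(\nabla\ell_n^{a_n}(X_n\beta+X_n\Delta^I))_{n\in I}$ have norm $\lesssim\sqrt q$, and
\[
\beta=\beta^I-G^IX_I^\top f^0+O(q/\sqrt N),\qquad\beta+\Delta^I=\beta^I-G^IX_I^\top f^a+O(q/\sqrt N).
\]
In particular, both $w=\beta-\beta^I$ and $w=\Delta^I$ satisfy $\|w\|\lesssim\sqrt q$ and $\|X_{-I}w\|_\star\lesssim\sqrt q$.
\end{lemma}

\begin{proof}
(a) The first bound is immediate. The second follows from Lemma~\ref{lem:conc}(b) with $B=X_{-I}J^I(s,t)$. That bound holds for all $b$ at once, so $f$ may depend on all the data. The error in the drift is $\nabla U^I(\beta^I-y)-\nabla U^I(\beta^I)+H^Iy$. The prior contributes at most $C\|y\|^2/\sqrt N$. The likelihood contributes $X^\top$ times a vector with blocks bounded by $C\min(|z_n|,|z_n|^2)$, where $z=X_{-I}y$. Now use \eqref{eq:spread}.

(b) Lemma~\ref{lem:conc}(a) with $B=(\beta^I)^\top$ gives $\|X_I\beta^I\|\lesssim\sqrt q$. With Lemma~\ref{lem:conc}(e), the gradients of the losses in $I$, evaluated at $\beta^I$, have total norm $\lesssim\sqrt q$ for every pattern. So $\beta^I$ solves the equations for $\beta$ and for $\beta+\Delta^I$ with extra drifts $O(\sqrt q)$. By \eqref{eq:stab}, both processes are within $O(\sqrt q)$ of $\beta^I$. The bounds on $f^0$ and $f^a$ follow, since the gradients are Lipschitz.

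The two processes solve the equation for $U^I$ with extra drifts $-X_I^\top f^0$ and $-X_I^\top f^a$. Comparing with (a) through \eqref{eq:stab} gives the expansions. Finally, a vector of norm $\lesssim q/\sqrt N$ has $\star$-norm $\lesssim\sqrt q$.
\end{proof}

One consequence is $\|\beta^S-\beta^{\hn}\|\lesssim\sqrt{k\lambda}$. The matrices $D^S$ and $D^{\hn}$ have at most $k$ blocks indexed by $S$, each bounded, and their other blocks are Lipschitz functions of $X_n\beta^S$ and $X_n\beta^{\hn}$. The Hessians of the prior differ by $O(\sqrt{k\lambda/N})$ in operator norm. Hence $\|H^S-H^{\hn}\|_F\lesssim\sqrt{k\lambda}$, and Duhamel's formula gives
\begin{equation}\label{eq:J}
\|J^S(s,t)-J^{\hn}(s,t)\|_F\lesssim\sqrt{k\lambda}=\sqrt N\eta .
\end{equation}

Define the force released by editing cluster $n$ \emph{alone}, and the resulting linear response:
\[
r_n=\nabla\ell_n(X_n\beta)-\nabla\ell_n^{a_n}(X_n\beta+X_n\Delta^n),\qquad r_I=(r_n)_{n\in I},\qquad y^I=G^IX_I^\top r_I .
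\]
The next lemma says that the same forces describe the joint edit.

\begin{lemma}\label{lem:force}
For $I=S$ and $I=\{\hn\}$, we have $\|r_I\|\lesssim\sqrt q$ and $\Delta^I=y^I+O(q/\sqrt N)$. Moreover,
\[
\|(X_n\Delta^S-X_n\Delta^n)_{n\in S}\|\lesssim k\lambda/\sqrt N .
\]
\end{lemma}

\begin{proof}
For $I=\{\hn\}$, subtract the two expansions in Lemma~\ref{lem:lin}(b). Now let $q=k\lambda$. By \eqref{eq:sum}, $\|r_S\|\lesssim\sqrt q$. We have
\[
X_Sy^S(s)=\int_{-\infty}^se^{-(s-t)}X_SJ^S(s,t)X_S^\top r_S(t)\,dt .
\]
Since $\|J^S\|_F\le\sqrt V$, Lemma~\ref{lem:conc}(c) gives $\|\mathrm{Off}(X_SJ^SX_S^\top)\|\lesssim\eta$.

For the diagonal blocks, note that for nonrandom $S$ and $n\in S$, the matrix $J^S-J^n$ is independent of cluster $n$. By \eqref{eq:J}, $\|J^S-J^{\hn}\|_*\lesssim N\eta$. So Lemma~\ref{lem:conc}(d), with \eqref{eq:select} for the pair $(S,\hn)$, gives $\|X_{\hn}(J^S-J^{\hn})X_{\hn}^\top\|\lesssim\eta$. Together with \eqref{eq:sum} and the singleton case, these bounds give
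\begin{equation}\label{eq:match}
\|(X_ny^S-X_n\Delta^n)_{n\in S}\|\lesssim\eta\sqrt q+\sqrt k\,\lambda/\sqrt N\lesssim q/\sqrt N .
\end{equation}

Let $f=f^0-r_S$, whose blocks are $\nabla\ell_n^{a_n}(X_n\beta+X_n\Delta^n)$, and put $w=\beta^S-G^SX_S^\top f$. By Lemma~\ref{lem:lin}(b), $w=\beta+y^S+O(q/\sqrt N)$. By \eqref{eq:match}, it follows that $f=(\nabla\ell_n^{a_n}(X_nw))_{n\in S}+O(q/\sqrt N)$. So Lemma~\ref{lem:lin}(a) says that $w$ solves the equation for $\beta+\Delta^S$ with extra drift $O(q/\sqrt N)$. Now \eqref{eq:stab} gives $\Delta^S=y^S+O(q/\sqrt N)$, and \eqref{eq:match} gives the last claim.
\end{proof}

\subsection{The adjoint flow}

For $t\le0$, put
\[
\xi^I(t)=J^I(0,t)^\top v,\qquad g^I=X_{-I}\xi^I .
\]
For the full data, $g=X\xi$. The block $g_n(t)$ measures how a force on cluster $n$ at time $t$ moves $v^\top\beta(0)$. We have $\|\xi^I\|\le1$.

\begin{lemma}\label{lem:adj}
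We have $\|g\|_4\lesssim N^{-1/4}$. For $I=S$ and $I=\{\hn\}$, we have $\|\xi-\xi^I\|+\|g-g^I\|\lesssim\eps$. In particular, $\|(g_n)_{n\in I}\|\lesssim\eps$.
\end{lemma}

\begin{proof}
The flow satisfies $\dot\xi=(H-\mathrm{Id})\xi$. Hence, for any symmetric $H'(t)\succeq2\,\mathrm{Id}$,
\[
\tfrac{d}{dt}(\xi-\xi^I)=(H'-\mathrm{Id})(\xi-\xi^I)+(H-H')\xi+(H'-H^I)\xi^I .
\]
The difference vanishes at time zero, so
\begin{equation}\label{eq:back}
\|\xi-\xi^I\|(t)\le\int_t^0e^{-(s-t)}\big(\|(H-H')\xi\|+\|(H'-H^I)\xi^I\|\big)(s)\,ds .
\end{equation}
For all three pairs, Lemma~\ref{lem:conc}(a) gives $\|X_I\xi^I\|\lesssim\eps$, and Lemma~\ref{lem:lin}(b) gives $\|\nabla^2P(\beta)-\nabla^2P(\beta^I)\|\lesssim\eps$. With $z=X_{-I}(\beta-\beta^I)$, we have $\|D_j-D_j^I\|\le C\bar z_j$ for $j\notin I$.

First take $I=\{n\}$ nonrandom, $q=1$, and $H'=H$. The only term of \eqref{eq:back} that we have not yet bounded is $\|(|z_j|\,|g_j^I|)_j\|$. By Lemma~\ref{lem:lin}(b), $z=-X_{-I}G^IX_n^\top f^0+O(N^{-1/2})$. The error contributes $O(N^{-1/2})$, because $\|g^I\|\lesssim1$. For the main part, let $B$ be $X_{-I}J^I(s,t)$ with its $j$-th block multiplied by $|g_j^I(s)|$. This matrix is independent of cluster $n$, and $\|B\|_F\le\sqrt d\,\|X\|\|g^I\|\lesssim1$. So $\|BX_n^\top\|\lesssim N^{-1/2}$ by Lemma~\ref{lem:conc}(a). Thus $\|\xi-\xi^n\|\lesssim N^{-1/2}$, and
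\[
|g_n|\le|X_n\xi^n|+\|X\|\|\xi-\xi^n\|\lesssim N^{-1/2},
\]
uniformly in $n$. Summing fourth powers proves the first claim.

Now let $I$ be $S$ or $\{\hn\}$, and take $H'=H^I+\sum_{n\in I}X_n^\top D_nX_n$. Then $\|(H'-H^I)\xi^I\|\le C\|X\|\|X_I\xi^I\|\lesssim\eps$. By \eqref{eq:spread} and the first claim,
\[
\|(H-H')\xi\|\le\|\nabla^2P(\beta)-\nabla^2P(\beta^I)\|+C\|X\|\|\bar z\|_4\|g\|_4\lesssim\eps .
\]
So $\|\xi-\xi^I\|\lesssim\eps$. Finally, $\|g-g^I\|\le\|X\|\|\xi-\xi^I\|+\|X_I\xi^I\|$, and $g^I$ vanishes on $I$.
\end{proof}

\subsection{The second-order response is additive}

Define the Taylor remainders around the full-data process,
\begin{align*}
R_n(x)&=\nabla\ell_n(X_n\beta+x)-\nabla\ell_n(X_n\beta)-D_nx,\\
R_P(x)&=\nabla P(\beta+x)-\nabla P(\beta)-\nabla^2P(\beta)x .
\end{align*}
Let $R^I$ have blocks $R_n(X_n\Delta^I)$ for $n\notin I$ and zero for $n\in I$. Put
\[
\Gamma^I=X^\top R^I+R_P(\Delta^I).
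\]
Lemma~\ref{lem:lin}(b) and \eqref{eq:spread} give $\|R^I\|+\|\Gamma^I\|\lesssim q/\sqrt N$.

\begin{lemma}\label{lem:curv}
We have $\big|\xi^\top\Gamma^S-\sum_{n\in S}\xi^\top\Gamma^n\big|\lesssim\eta\,k\lambda/\sqrt N$.
\end{lemma}

\begin{proof}
Set $\kappa=1/(\eta\sqrt N)$. Let $h_n$ and $h_n^I$ be the projections of $g_n$ and $g_n^I$ onto the ball of radius $\kappa$. Let $\Theta$ and $\Theta^I$ be block diagonal, with blocks $\nabla^3\ell_n(X_n\beta)[h_n]$ and $\nabla^3\ell_n(X_n\beta^I)[h_n^I]$. The blocks of $\Theta^I$ in $I$ vanish. So, for nonrandom $I$, the matrix
\[
M^I=X^\top\Theta^IX+\nabla^3P(\beta^I)[\xi^I]
\]
is independent of the clusters in $I$.

Projection is $1$-Lipschitz. Hence, with $w=X_{-I}(\beta-\beta^I)$,
\[
\|\Theta-\Theta^I\|_F\le C\big(\|g-g^I\|+\|\bar w\|_4\|g\|_4\big)\lesssim\eps .
\]
Also $\|\nabla^3P(\beta)[\xi]-\nabla^3P(\beta^I)[\xi^I]\|\lesssim\eps/\sqrt N$. Since $\kappa\ge N^{-1/2}$, these bounds and the definitions give
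\begin{equation}\label{eq:M}
\|M^I\|\lesssim\kappa,\qquad\|M^I\|_F\lesssim1,\qquad\|M^S-M^{\hn}\|_F\lesssim\eta .
\end{equation}

\emph{Step 1: reduction to a quadratic form.} We claim that for $I=S$ and $I=\{\hn\}$,
\begin{equation}\label{eq:quad}
\xi^\top\Gamma^I=\tfrac12(y^I)^\top M^Iy^I+O(\eta q/\sqrt N).
\end{equation}
Put $z=X_{-I}y^I$, and split it as in \eqref{eq:split}. Note that $\kappa\|z'\|^2\lesssim(\eps^2/\eta)\,q/\sqrt N\le\eta q/\sqrt N$. Starting from $g^\top R^I$, we make four replacements.
\begin{enumerate}
\item Replace $g$ by $h$. We have $\|g-h\|\le\|g\|_4^2/\kappa\lesssim\eta$, so the cost is $O(\eta q/\sqrt N)$.
\item Replace $R_n(X_n\Delta^I)$ by $R_n(z_n)$. We have $|R_n(x)-R_n(x')|\le C\min(1,|x|+|x'|)\,|x-x'|$. By H\"older's inequality, \eqref{eq:spread}, and Lemma~\ref{lem:force}, the cost is
\[
\lesssim N^{-1/4}\cdot\sqrt q\,N^{-1/4}\cdot q/\sqrt N=\eps q/\sqrt N .
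\]
\item Replace $h_n^\top R_n(z_n)$ by $\frac12z_n^\top\Theta_nz_n$. The difference is at most $C|h_n|\min(|z_n|^2,|z_n|^3)$, and the minimum is at most $4|z_n'|^2+8|z_n''|^3$. So the cost is at most $C(\kappa\|z'\|^2+\|h\|_4\|z''\|_4^3)\lesssim\eta q/\sqrt N$.
\item Replace $\Theta$ by $\Theta^I$. The cost is at most $C(\kappa\|z'\|^2+\|\Theta-\Theta^I\|_F\|z''\|_4^2)\lesssim\eta q/\sqrt N$.
\end{enumerate}
For the prior, $\xi^\top R_P(\Delta^I)=\frac12\nabla^3P(\beta)[\xi,\Delta^I,\Delta^I]+O(q^{3/2}/N)$, and $q^{3/2}/N=\eps q/\sqrt N$. Replacing $(\beta,\xi)$ by $(\beta^I,\xi^I)$, and then $\Delta^I$ by $y^I$, costs $O(\eps q/\sqrt N)$ each time. This proves \eqref{eq:quad}.

\emph{Step 2: comparison of the quadratic forms.} At time $s$, the form $(y^I)^\top M^Iy^I$ is an average over $t_1,t_2\le s$, with weight $e^{-(s-t_1)-(s-t_2)}$, of
\[
r_I(t_1)^\top X_IQ^IX_I^\top r_I(t_2),\qquad Q^I=J^I(s,t_1)^\top M^I(s)J^I(s,t_2).
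\]
The matrix $Q^I$ is again a cavity object. By \eqref{eq:M} and Lemma~\ref{lem:conc}(c),
\[
\|\mathrm{Off}(X_SQ^SX_S^\top)\|\lesssim(\sqrt{k\lambda}+k\lambda\kappa)/N=2\eta/\sqrt N .
\]
Next, use $\|AB\|_*\le\|A\|_F\|B\|_F$ and $\|A\|_*\le\sqrt V\|A\|_F$. With \eqref{eq:J} and \eqref{eq:M}, these give $\|Q^S-Q^{\hn}\|_*\lesssim\sqrt N\eta$. Lemma~\ref{lem:conc}(d), applied to the pair $(S,\hn)$, now yields
\[
\|X_{\hn}(Q^S-Q^{\hn})X_{\hn}^\top\|\lesssim(\sqrt N\eta+k\lambda\kappa)/N=2\eta/\sqrt N .
\]
Recall that $\|r_S\|^2\lesssim k\lambda$ and $|r_{\hn}|^2\lesssim\lambda$. By \eqref{eq:sum},
\[
(y^S)^\top M^Sy^S=\sum_{n\in S}(y^n)^\top M^ny^n+O(\eta k\lambda/\sqrt N).
\]
By \eqref{eq:sum} again, the singleton errors in \eqref{eq:quad} also sum to $O(\eta k\lambda/\sqrt N)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi_n(x)=\nabla\ell_n(X_n\beta)+D_nx-\nabla\ell_n^{a_n}(X_n\beta+x)$, which is $2K$-Lipschitz in $x$. Subtracting the equation for $\beta$ from the one for $\beta+\Delta^I$ gives the exact identity
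\begin{equation}\label{eq:exact}
\dot\Delta^I+H\Delta^I=\sum_{n\in I}X_n^\top\Phi_n(X_n\Delta^I)-\Gamma^I .
\end{equation}
So $\tilde e=\Delta^S-\sum_{n\in S}\Delta^n$ satisfies
\[
\tilde e=G\Big(X_S^\top\varphi-\Gamma^S+\sum_{n\in S}\Gamma^n\Big),\qquad\varphi=\big(\Phi_n(X_n\Delta^S)-\Phi_n(X_n\Delta^n)\big)_{n\in S}.
\]
Lemma~\ref{lem:force} gives $\|\varphi\|\lesssim k\lambda/\sqrt N$. With the bound on $\Gamma^I$ and \eqref{eq:sum}, we get $\|\tilde e\|\lesssim k\lambda/\sqrt N$. Furthermore, by Lemmas~\ref{lem:adj} and~\ref{lem:curv},
\[
v^\top\tilde e(0)=\int_{-\infty}^0e^t\Big(\sum_{n\in S}g_n^\top\varphi_n-\xi^\top\Gamma^S+\sum_{n\in S}\xi^\top\Gamma^n\Big)(t)\,dt=O(\eta k\lambda/\sqrt N).
\]
Since $e(a)=\E[\tilde e(0)\mid\text{data}]$, Jensen's inequality proves \eqref{eq:main} and \eqref{eq:vec}.

In \eqref{eq:exact} with $I=S$, the vector $(\Phi_n(X_n\Delta^S))_{n\in S}$ has norm $\lesssim\sqrt{k\lambda}$ by Lemma~\ref{lem:lin}(b). The same calculation gives $|v^\top\Delta^S(0)|\lesssim\eta\sqrt{k\lambda}+k\lambda/\sqrt N$, which is \eqref{eq:size}.

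For \eqref{eq:shape}, take $T=1$ and condition on the data. Our coupling shows that $\cW_2^2(\nu_a,\nu_\emptyset)$ is at most the variance of $v^\top\Delta^S(0)$. Let $\tilde H$ and $\tilde\xi$ be the Hessian and the adjoint flow along $\beta+\Delta^S$ for the potential of $\pi_a$. Shifting $W$ by a path $\omega$ with square-integrable derivative adds the drift $\sqrt2\,\dot\omega$ to both equations. So the derivative of $v^\top\Delta^S(0)$ in this direction is $\sqrt2\int_{-\infty}^0e^t(\tilde\xi-\xi)^\top\dot\omega\,dt$. The Gaussian Poincar\'e inequality gives
\[
\cW_2^2(\nu_a,\nu_\emptyset)\le2\int_{-\infty}^0e^{2t}\,\E\big[\|\tilde\xi-\xi\|^2(t)\mid\text{data}\big]\,dt .
\]
With $z=X_{-S}\Delta^S$, we have
\[
\|(\tilde H-H)\xi\|\le C\big(\|\Delta^S\|/\sqrt N+\|X\|\|(g_n)_{n\in S}\|+\|X\|\|\bar z\|_4\|g\|_4\big)\lesssim\eta .
\]
The argument for \eqref{eq:back}, with $H'=\tilde H$, gives $\|\tilde\xi-\xi\|\lesssim\eta$. Undoing the scaling completes the proof.
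\end{proof}

\section{Remaining proofs}

We return to the original scaling.

\begin{proof}[Proof of Corollary~\ref{cor:mip}]
Both quantities are at most $2\max_{|a|\le k}|\phi(a)-\phi(\emptyset)-\sum_ns_n(a_n)|$. The standard deviations of $\nu_a$ and $\nu_\emptyset$ differ by at most their $\cW_2$ distance. So the first case follows from \eqref{eq:main} and \eqref{eq:shape}.

On $\cE$, each $\nu_a$ is log-concave with variance at most $K/N$. Consider a log-concave density $f$ with quantile function $Q$. The function $f\circ Q=1/Q'$ is concave on $(0,1)$, and its value at $1/2$ is at least $(12\,\mathrm{Var})^{-1/2}$ \citep[Section 4]{Bobkov}. So the quantile functions of $\nu_a$ and $\nu_\emptyset$ are $C/\sqrt N$-Lipschitz near the chosen level. If they differ by $x$ at that level, then they differ by at least $x/2$ on an interval of length $c\min(1,x\sqrt N)$. Their $L^2$ distance is $\cW_2$. Hence $x\le C(\cW_2+\cW_2^{2/3}N^{-1/6})\lesssim\eta^{2/3}/\sqrt N$.
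\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
(a) Convexity follows from Pr\'ekopa's theorem. The derivatives of \eqref{eq:glmm} of orders two to four are finite sums of joint cumulants of the variables $\rho_{nj}^{(i)}(u_j+z_{nj}^\top b)$, $1\le i\le4$. These are taken under the conditional law of $b$, which is $1$-strongly log-concave. The variables with $i\ge2$ are bounded. Those with $i=1$ are Lipschitz in $b$, so they have bounded centered moments, and they appear only in cumulants of order at least two. So the derivatives are bounded. At $u=0$, the conditional mode of $b$ has norm at most $K\sum_j|\rho_{nj}'(0)|$. Hence $\|\nabla\ell_n^{a_n}(0)\|\le C(1+\sum_j|\rho_{nj}'(0)|)$.

(b) Write the labels as $y_n=\pm1$. There is $c_0=c_0(K)>0$ such that $\Pr(y_nx_n^\top w\le-\frac12)\ge c_0$ for every unit vector $w$. Halfspaces have VC dimension $V+1$, so the expected uniform deviation of their empirical frequencies is at most $C\sqrt{V/N}$ \citep[Theorem 8.3.23]{Ver}. Add the bounded differences inequality and the standard bound on $\|X\|$, and take $c$ small. Then, with probability at least $1-2e^{-cN}$, we have $\|X\|\le3\sqrt N$, and for every unit $w$ at least $c_0N/4$ points with $y_nx_n^\top w\le-\frac12$ survive any removal of $k$ points. We work on this event.

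Each $U^I$ satisfies $U^I(\beta)\ge c_0N\|\beta\|/8$ everywhere, and $U^I\le4N$ on the unit ball. So, for a large constant $R$, its minimizer has norm at most $R$. The posterior integral of $1+\|\beta\|^4$ over $\{\|\beta\|>R\}$ is at most
\[
e^{4N}V\int_R^\infty(1+t^4)t^{V-1}e^{-c_0Nt/8}\,dt\le e^{-N}.
\]
If $\|\beta\|\le2R$, then at most $c_0N/8$ points have $|x_n^\top\beta|>R'$, for a large constant $R'$. So $\nabla^2U^I\succeq c'N\,\mathrm{Id}$ on that ball.

Let $\chi$ be smooth and convex, with $\chi=0$ on $[0,R]$ and $\chi''=1$ on $[2R,\infty)$. The prior potential $P(\beta)=N\chi(\|\beta\|)$ is convex and satisfies Assumption~\ref{as:prior}. It is $c''N$-strongly convex where $\|\beta\|\ge2R$. So $\cE$ holds for this prior, with a larger $K$, and Theorem~\ref{thm:main} applies. Passing back to the flat prior leaves the modes unchanged. It changes each mean by at most $Ce^{-N}$ and each marginal by at most $Ce^{-N/4}$ in $\cW_2$. Since $\eta\ge N^{-1/2}$, these changes are negligible, even when summed over $k$ clusters. The flat-prior posteriors are log-concave with marginal variance $O(1/N)$, so the proof of Corollary~\ref{cor:mip} applies to them too.
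\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
The posterior mean is the least squares estimate. By equivariance, we may take the true coefficient to be zero. The smallest singular value of an $(N-k)\times V$ Gaussian matrix is at least $\sqrt{N-k}-\sqrt V-t$ with probability at least $1-e^{-t^2/2}$. Take $t=2\eta\sqrt N$ and a union bound over subsets. For small $\alpha$, this gives $\Pr(\cE)\to1$ with $K$ depending only on $\gamma$.

(a) Let $g=X(X^\top X)^{-1}v$, let $r$ be the vector of residuals, and let $h_n$ be the leverages. The first-order effect of dropping point $n$ is $-g_nr_n$, and the exact effect is $-g_nr_n/(1-h_n)$. Each $h_n$ has law $\mathrm{Beta}(V/2,(N-V)/2)$, so $\max_n|h_n-\gamma|\to0$ in probability. We have $\|g\|^{-2}\sim\chi^2_{N-V+1}$ and $\|r\|^2\sim\chi^2_{N-V}$, so $\|g\|\|r\|\to1$.

By rotation invariance in $\R^N$, the directions of $g$ and $r$ form a uniformly random orthonormal pair. Realize this pair by applying Gram--Schmidt to independent standard Gaussian vectors $(Z_n)$ and $(Z_n')$. Then $\sum_n|g_nr_n-Z_nZ_n'/N|\to0$ in probability. The law of large numbers and the symmetry of $ZZ'$ give both limits. Corollary~\ref{cor:mip} gives the expansion of $\MIP$.

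(b) Fix a set $A$ of $\lfloor k/2\rfloor$ points. Let $\delta_n^A$ and $e^A$ be the leave-one-out effects and the additivity error for the dataset without $A$. For $n\notin A$, put $\zeta_n=v^\top(\delta_n^A-\delta_n)$. For any set $B$ disjoint from $A$,
\begin{equation}\label{eq:AB}
v^\top\big(e(A\cup B)-e(A)\big)=\sum_{n\in B}\zeta_n+v^\top e^A(B).
\end{equation}

Let $w=X_{-n}(X_{-n}^\top X_{-n})^{-1}x_n$. Then $v^\top\delta_n=-g_n(y_n-w^\top y)$, whereas $\delta_n^A$ does not involve the responses in $A$. So, given $X$, the variable $\zeta_n$ is Gaussian with standard deviation at least $|g_n|\|w_A\|$. We have $\|w\|^2=h_n/(1-h_n)\to\gamma/(1-\gamma)$. By rotation invariance, the direction of $w$ is uniform in the coordinates other than $n$, so $\|w_A\|\ge c\sqrt\alpha$ with probability tending to one. By the representation in (a), $|g_n|\ge c/N$ with probability at least $1/2$. Hence $\E[1_\cE\sum_{n\notin A}|\zeta_n|]\ge c\sqrt\alpha$ for large $N$.

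Let $\alpha'<\alpha/2$. Take the largest positive values of $\zeta_n$ or the largest negative ones, whichever sign has the larger total. This gives a set $B$ of at most $\alpha'N$ points with
\[
\Big|\sum_{n\in B}\zeta_n\Big|\ge\frac{\lfloor\alpha'N\rfloor}{2N}\sum_{n\notin A}|\zeta_n| .
\]
Apply Theorem~\ref{thm:main} to the data without $A$, with budget $\lfloor\alpha'N\rfloor$, and use \eqref{eq:AB}. We obtain
\[
2\liminf_N\E\big[1_\cE\max_{|a|\le k}|v^\top e(a)|\big]\ge c\,\alpha'\sqrt\alpha-C\big(\alpha'\log(e/\alpha')\big)^{3/2}.
\]
Choosing $\alpha'=c'\alpha/\lambda^3$, with $c'$ small, proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hier}]
Suppose that the two observations of cluster $n$ have total weight $w_n$. After we integrate out $b_n$, the cluster's loss is $\frac12\omega(w_n)(y_n-\beta t_n)^2$ plus a constant, where $\omega(w)=w/(1+w)$. So the full-data posterior mean is $m=N^{-1}\sum_nt_ny_n=o_P(1)$, and reweighting changes it by
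\[
\frac{\sum_n(\omega(2)-\omega(w_n))(m-t_ny_n)}{\sum_n\omega(w_n)} .
\]
For every pattern with $|a|\le k$, the denominator is $(1+o(1))2N/3$. About half of the clusters have $t_ny_n=-1$, and these are the ones worth dropping. Per dropped observation, the factor $\omega(2)-\omega(w_n)$ equals $1/6$ if one observation is dropped and $1/3$ if both are. The first-order approximation uses $\omega'(2)=1/9$. Multiplying each value by $3k/(2N)$ gives the claims.
\end{proof}

\end{document}
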